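\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cG{\mathcal G}\def\cN{\mathcal N}\def\cW{\mathcal W}
\def\bA{\mathbf A}\def\sP{\mathsf P}\def\tw{\mathfrak m}
\def\dtv{d_{\mathrm{TV}}}\def\Exp{\mathrm{Exp}}\def\e{\varepsilon}\def\one{\mathbf 1}

\begin{document}

\title[The sharp rate of local stationarity]{The sharp rate of local stationarity in exponential last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local stationarity, corner growth model, last-passage percolation, total variation, Airy process, Busemann function, Laguerre ensemble}
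\subjclass[2020]{60K35, 60K37, 60B20}

\begin{abstract}
We compare the increments of point to point last passage times in a box of side $\delta N^{2/3}$, at distance $N$ from the starting point, with the increments of the stationary model. Their total variation distance is shown to be of order exactly $\delta$, on all scales down to a single lattice square. The exponents available from earlier work were $3/8$ and $1/2$. We identify the leading term of the Radon--Nikodym derivative, and with it the asymptotic constant, which is an explicit multiple of the mean of the GUE Tracy--Widom law. From this we deduce that\\
1) on $[-c,c]$ the increments of the $\text{Airy}_2$ process are at total variation distance $(0.571\ldots+o(1))c$ from Brownian motion;\\
2) in a fixed box, the increments converge in law to the Busemann function at rate exactly $N^{-2/3}$;\\
3) the order $\delta$ persists in a cylinder of width $\delta N^{2/3}$ and length $\delta^{3/2}N$.
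\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Last passage percolation (LPP) with exponential weights is one of the exactly solvable members of the KPZ universality class. At distance $N$ from the starting point its passage times fluctuate on the scale $N^{1/3}$ and decorrelate over distances of order $N^{2/3}$. The model also has a one-parameter family of stationary versions, whose spatial profiles are random walks. In a window much narrower than $N^{2/3}$ the point to point profile should be hard to tell apart from one of these. This paper determines how hard.

Let $G_x$ be the last passage time from a fixed starting point to $x$, and consider all the increments
\begin{equation}\label{incr}
G_{(N,N)+y}-G_{(N,N)+x},\qquad |x|,|y|\le \delta N^{2/3}.
\end{equation}
Bal\'azs, Busani and Sepp\"al\"ainen \cite[Theorem 2.1]{BBS} proved that their joint law is within $C\delta^{3/8}$ of the stationary law in total variation, and called this property \emph{local stationarity}. The strongest improvement known to us is due to Busani and Ferrari \cite{BuF}. They showed that point to point and stationary geodesics agree in a cylinder of width $\delta N^{2/3}$ and length $\delta^{3/2}N/\log^3(1/\delta)$, outside an event of probability $C\delta^{1/2}\log(1/\delta)$. They also proved that the exponent $1/2$ is optimal for the coalescence event they consider. In a weaker metric, Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} bounded the speed of convergence of a fixed set of increments by $N^{-1/3}$ up to logarithms, and expected their bounds to be of optimal order.

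Our main result is that the total variation distance is of order $\delta$, the square of what these estimates suggest. The upper and lower bounds hold for all $N^{-2/3}\le\delta\le1$, so that in a box of fixed size the rate is $N^{-2/3}$. Both bounds come from an expansion of the Radon--Nikodym derivative. Its leading correction is a quadratic polynomial in a single observable, the increment between the north-west and south-east corners of the box.

The arguments of \cite{BBS,BuF,EJS}, following Cator and Pimentel \cite{CP}, trap the increments between those of two stationary models whose parameters differ by about $N^{-1/3}$. On the window \eqref{incr} these two models are themselves at distance about $\delta^{1/2}$, so a better bound has to use a cancellation. To find it we condition on the Laguerre ensemble that the Robinson--Schensted--Knuth (RSK) correspondence attaches to the corner of the box. Given this ensemble, the local parameter is indeed displaced by an amount of order $N^{-1/3}$. The displacement is almost centered, however, and its first order effect disappears on averaging. The second order effect can be computed by two integrations by parts.

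The same question can be asked about the $\text{Airy}_2$ process. Its local convergence to Brownian motion was proved by H\"agg \cite{Hag}, and its local absolute continuity by Corwin and Hammond \cite{CH}. Calvert, Hammond and Hegde \cite{CHH} and Dauvergne \cite{Dau} obtained strong bounds on the density over intervals of unit order; in particular the density is bounded \cite{Dau}. On a short interval $[-c,c]$, the total variation distance to Brownian motion was bounded by $Cc^{3/8}$ in \cite[Theorem 2.2]{BBS}. Theorem \ref{thm:airy} gives its exact asymptotics.

Finally, Theorem \ref{thm:cyl} extends the order $\delta$ from the box to a cylinder of length $\delta^{3/2}N$, with no logarithm in either the length or the bound. This does not conflict with the optimality statement in \cite{BuF}. That statement concerns geodesics built from one common environment, whereas total variation allows any coupling. We make no claim about coalescence in a common environment, and unlike \cite{BuF} we treat only the point to point initial condition.

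In contrast with \cite{BBS}, our proof relies on the integrable structure of the model. It uses the Markov property of RSK shapes, which is recalled in Appendix \ref{app:rsk}, and the one-point tail bounds and limit theorem for $G_x$. No asymptotic analysis of multi-point formulas is needed, except that Theorem \ref{thm:airy} uses the known convergence to the $\text{Airy}_2$ process.

\medskip\noindent
{\bf Notation and conventions.}
We write $e_1=(1,0)$, $e_2=(0,1)$ and $[n]=\{1,\dots,n\}$. The $\ell^1$-norm of a vector is $|x|$. Inequalities between vectors and the integer part $\lfloor x\rfloor$ are taken coordinatewise, and for $x\le y$ in $\Z^2$ we put $[x,y]=\{z\in\Z^2:x\le z\le y\}$. The exponential law of rate $\theta$ is $\Exp(\theta)$. For a random variable $X$, $\overline X=X-\E X$, $X^-=\max(-X,0)$, and $\|X\|_p$ is the $L^p$ norm. We set $\dtv(X,Y)=\sup_E|\P(X\in E)-\P(Y\in E)|$. The constant $C$ may change from line to line. It depends, as do the constants in $O(\cdot)$, only on the parameters that are fixed in the statement being proved.

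\section{Main results}

Let $\{\omega_x\}_{x\in\Z_{>0}^2}$ be i.i.d.\ $\Exp(1)$ weights. For $x\le y$ let
\[
G_{x,y}=\max_{\pi}\sum_{z\in\pi}\omega_z,\qquad G_y=G_{(1,1),y},
\]
where $\pi$ runs over the up-right paths from $x$ to $y$, both endpoints included. For $0<\rho<1$ the stationary process $G^\rho_y$, $y\in\Z^2_{\ge0}$, is the last passage time from $(0,0)$ to $y$ after adding independent boundary weights: $0$ at the origin, $\Exp(1-\rho)$ on the $e_1$-axis and $\Exp(\rho)$ on the $e_2$-axis. For a finite set $A\subset\Z_{>0}^2$ the two arrays of increments are
\[
H_A=(G_y-G_x)_{x,y\in A},\qquad H^\rho_A=(G^\rho_y-G^\rho_x)_{x,y\in A}.
\]
For $x\in\R^2_{>0}$ put
\[
L_x=(\sqrt{x_1}+\sqrt{x_2})^2,\qquad \rho_x=\frac{\sqrt{x_2}}{\sqrt{x_1}+\sqrt{x_2}}.
\]
We normalize the characteristic direction of $\rho$ as $\xi=(4(1-\rho)^2,4\rho^2)$. Then $\rho_\xi=\rho$, and $\xi=(1,1)$ when $\rho=\frac12$. Throughout, $M$ is a positive integer and
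\[
\delta=MN^{-2/3},\qquad R^{N,M}=\big[\lfloor N\xi\rfloor-(M,M),\,\lfloor N\xi\rfloor\big].
\]
The mean of the GUE Tracy--Widom law \cite{TW} is denoted by $-\tw$, so $\tw=1.771\ldots$. Here is our main theorem.

\begin{theorem}\label{thm:loc}
Fix $0<\rho<1$. There exist $C,N_0>0$ such that for $N\ge N_0$ and $1\le M\le N^{2/3}$
\begin{equation}\label{loc}
C^{-1}\delta\le\dtv\big(H_{R^{N,M}},H^\rho_{R^{N,M}}\big)\le C\delta.
\end{equation}
Moreover, if $M\to\infty$ and $\delta\to0$, then
\begin{equation}\label{const}
\frac1\delta\,\dtv\big(H_{R^{N,M}},H^\rho_{R^{N,M}}\big)\longrightarrow
\frac{\tw}{3\sqrt{2\pi e}}\cdot\frac{\rho^2+(1-\rho)^2}{(2\rho(1-\rho))^{4/3}}.
\end{equation}
\end{theorem}

For $\rho=\frac12$ this is the distance that is bounded by $C\delta^{3/8}$ in \cite[Theorem 2.1]{BBS}, up to a shift of the starting point by $(1,1)$. The limit in \eqref{const} is then approximately $0.180$.

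Theorem \ref{thm:loc} is a consequence of a more precise statement. For a square $R=[v,v+(M,M)]$ define
\begin{align}
D&=G_{v+Me_1}-G_{v+Me_2}-M\Big(\frac1{1-\rho}-\frac1\rho\Big),&
\sigma^2&=\frac1{(1-\rho)^2}+\frac1{\rho^2},\notag\\
\Psi_M&=\rho(1-\rho)(D^2-\sigma^2M)+3(1-2\rho)D,&
\kappa_v&=\frac{L_v-\E G_v}{6L_v}.\label{Psi}
\end{align}
We regard $D$ and $\Psi_M$ as functions of the array of increments. Under the stationary law, $D$ is a sum of $M$ centered i.i.d.\ variables of variance $\sigma^2$.

\begin{theorem}\label{thm:exp}
Fix $0<\rho<1$, $1<\gamma<\frac32$ and $C_0\ge1$. There exist $C,N_0>0$ such that the following holds whenever
\begin{equation}\label{hyp}
N\ge N_0,\qquad 1\le M\le N^{2/3},\qquad N/C_0\le|v|\le C_0N,\qquad |\rho_v-\rho|\le C_0M/N.
\end{equation}
The law of $H_R$, where $R=[v,v+(M,M)]$, has a density $f$ with respect to the law of $H^\rho_R$, and in $L^1$ of the latter law
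\[
\big\|f-1+\kappa_v\Psi_M\big\|_1\le C\delta^\gamma.
\]
\end{theorem}

The error term is uniform in $N$, so the expansion passes to the scaling limit. Let $\cA_2$ be the $\text{Airy}_2$ process, let $\cA_2'(t)=\cA_2(t)-\cA_2(0)-t^2$, and let $\cB$ be a two-sided Brownian motion of variance $2$.

\begin{theorem}\label{thm:airy}
Fix $1<\gamma<\frac32$. There exists $C>0$ such that for $0<c\le\frac14$ and every Borel function $\Phi:C[-c,c]\to[-1,1]$
\begin{equation}\label{airy}
\Big|\E\Phi(\cA_2')-\E\Big[\Phi(\cB)\Big(1-\frac{\tw}6\big((\cB(c)-\cB(-c))^2-4c\big)\Big)\Big]\Big|\le Cc^\gamma.
\end{equation}
In particular,
\[
\dtv\big(\cA'_2|_{[-c,c]},\cB|_{[-c,c]}\big)=\frac{4\tw}{3\sqrt{2\pi e}}\,c+O(c^\gamma).
\]
\end{theorem}

At the other end of the range of scales we obtain the speed of convergence to the Busemann function. Put $B^N_{x,y}=G_{x,\lfloor N\xi\rfloor}-G_{y,\lfloor N\xi\rfloor}$. The limit $B^\rho_{x,y}=\lim_NB^N_{x,y}$ exists almost surely \cite{GRS}.

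\begin{corollary}\label{cor:bus}
Let $A=[(1,1),(M+1,M+1)]$. With $C$ and $N_0$ as in Theorem \ref{thm:loc}, for $N\ge N_0$ and $1\le M\le N^{2/3}$
\[
C^{-1}MN^{-2/3}\le\dtv\big((B^N_{x,y})_{x,y\in A},(B^\rho_{x,y})_{x,y\in A}\big)\le CMN^{-2/3}.
\]
\end{corollary}

\begin{proof}
The reflection $x\mapsto\lfloor N\xi\rfloor+(1,1)-x$ maps $A$ onto $R^{N,M}$, and shows that $(B^N_{x,y})$ has the law of a relabeling of $H_{R^{N,M}}$. The same relabeling of $H^\rho_{R^{N,M}}$ has a law that does not depend on $N$. Letting $N\to\infty$ in \eqref{loc} with $M$ fixed identifies it as the law of $(B^\rho_{x,y})$. The claim is therefore \eqref{loc}.
\end{proof}

Our last result concerns a much larger region. Sliding the box backwards along the characteristic sweeps out the cylinder
\[
\cC^{N,M}=\bigcup_{N-M^{3/2}\le t\le N}R^{t,M},
\]
whose width is of order $\delta N^{2/3}$ and whose length is of order $\delta^{3/2}N$.

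\begin{theorem}\label{thm:cyl}
Fix $0<\rho<1$. There exist $C,N_0>0$ such that for $N\ge N_0$ and $1\le M\le\frac12N^{2/3}$
\[
C^{-1}\delta\le\dtv\big(H_{\cC^{N,M}},H^\rho_{\cC^{N,M}}\big)\le C\delta.
\]
\end{theorem}

The last step of the geodesic to $x$ is determined by the sign of $G_{x-e_1}-G_{x-e_2}$. Hence the two models can be coupled so that, with probability at least $1-C\delta$, their geodesic trees agree at every $x$ for which $x-e_1$ and $x-e_2$ lie in the cylinder.

\section{Preliminaries}

\noindent{\bf Stationary LPP.}
Both $G$ and $G^\rho$ satisfy
\begin{equation}\label{rec}
G_x=\omega_x+G_{x-e_1}\vee G_{x-e_2},\qquad x\in\Z^2_{>0},
\end{equation}
if we set $G=0$ on the axes. We use the Burke property of the stationary model \cite{BCS}. Along any down-right path the increments of $G^\rho$ are independent, with law $\Exp(1-\rho)$ on horizontal edges and $\Exp(\rho)$ on vertical ones. Also, for every $z\in\Z^2_{\ge0}$ the process $(G^\rho_{z+y}-G^\rho_z)_{y\ge0}$ has the law of $G^\rho$.

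Maximizing paths are almost surely unique and are called geodesics. The following estimate is from \cite{EJS}. Appendix \ref{app:step} repeats its short proof, to justify the form with explicit constants.

\begin{lemma}\label{lem:step}
Let $y\in\Z^2_{>0}$. If $\rho\le\rho_y$, the geodesic of $G^\rho_y$ starts with the step $e_1$ with probability at most $\exp(-\frac18|y|\,|\rho_y-\rho|^3)$. If $\rho\ge\rho_y$, the same holds for the step $e_2$.
\end{lemma}

\medskip\noindent{\bf Interlacing chains.}
Let $\cW_r=\{\lambda\in\R^r:\lambda_1>\dots>\lambda_r>0\}$. Elements of $\cW_r$ are always extended by $\lambda_j=0$ for $j>r$. Write $\lambda\prec\lambda'$ if $\lambda_1'\ge\lambda_1\ge\lambda_2'\ge\lambda_2\ge\cdots$. For $r\le n$ and $\lambda\in\cW_r$ define
\begin{align}
V_n(\lambda)&=\prod_{1\le i<j\le r}(\lambda_i-\lambda_j)\prod_{i=1}^r\frac{\lambda_i^{n-r}}{(n-i)!},\notag\\
\sP_n(\lambda,d\lambda')&=\frac{V_n(\lambda')}{V_n(\lambda)}\,e^{|\lambda|-|\lambda'|}\,\one\{\lambda\prec\lambda'\}\,d\lambda',\qquad\lambda'\in\cW_{(r+1)\wedge n}.\label{kernel}
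\end{align}
Directly from the definition,
\begin{equation}\label{peel}
V_n(\lambda)=\frac1{(n-1)!}\,V_{n-1}(\lambda_2,\dots,\lambda_r)\prod_{j=2}^n(\lambda_1-\lambda_j).
\end{equation}
The next two facts are known. The first is the continuous form of the description of LPP by a Schur process \cite{Joh00,OR,DW}. For the second see \cite{FR,Def,DW}. Since we need them also when $r<n$, proofs are included in Appendix \ref{app:rsk}.

\begin{lemma}\label{lem:rsk}
There are random vectors $\lambda(x)\in\cW_{x_1\wedge x_2}$, $x\in\Z^2_{>0}$, with $\lambda_1(x)=G_x$ and the following property. For $v=(m,n)$, the vector $\lambda(v)$ has density $V_m(\lambda)V_n(\lambda)e^{-|\lambda|}$. Given $\lambda(v)$, the sequences $(\lambda(v+ie_1))_{i\ge0}$ and $(\lambda(v+ie_2))_{i\ge0}$ are independent Markov chains with kernels $\sP_n$ and $\sP_m$ respectively.
\end{lemma}

\begin{lemma}\label{lem:rank}
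Let $\bA$ be an $n\times n$ Hermitian matrix whose nonzero eigenvalues form $\lambda\in\cW_r$. Let $\zeta\in\mathbb C^n$ have i.i.d.\ standard complex Gaussian entries, with $\E|\zeta_j|^2=1$. Then the nonzero eigenvalues of $\bA+\zeta\zeta^*$ have law $\sP_n(\lambda,\cdot)$.
\end{lemma}

\medskip\noindent{\bf One-point estimates.}
The density in Lemma \ref{lem:rsk} is that of the Laguerre unitary ensemble. Suppose that $m/N$ and $n/N$ are bounded away from $0$ and $\infty$. By \cite[Theorem 2]{LR},
\[
\P(|G_v-L_v|\ge tL_v)\le Ce^{-Nt^{3/2}/C},\qquad 0<t\le1.
\]
Also, $G_v$ lies between the weight of one fixed path and the total weight of $[(1,1),v]$, and both are Gamma variables. It follows that for every fixed $p$ and large $N$
\begin{equation}\label{mom}
\|G_v-L_v\|_p\le CN^{1/3},\qquad\|1/G_v\|_p\le C/N,\qquad|\kappa_v|\le CN^{-2/3}.
\end{equation}
If $v/N\to\xi$, then $(\rho(1-\rho)/(4N))^{1/3}(G_v-L_v)$ converges in distribution to the GUE Tracy--Widom law \cite{Joh00,RRV}. By \eqref{mom} the means converge too, and so
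\begin{equation}\label{kappa}
N^{2/3}\kappa_v\longrightarrow\frac{\tw}{6}\big(16\rho(1-\rho)\big)^{-1/3}.
\end{equation}

\section{The Laguerre ensemble seen from its largest point}

Let $v=(m,n)$, $\lambda=\lambda(v)$ and $g_j=\lambda_1-\lambda_j$. Up to second order, the conditional law of the increments near $v$ will turn out to depend on $\lambda$ only through
\begin{equation}\label{bq}
\beta_1=\sum_{j=2}^n\frac1{g_j}-\rho,\quad q_1=\sum_{j=2}^n\frac1{g_j^2},\quad
\beta_2=\sum_{j=2}^m\frac1{g_j}-(1-\rho),\quad q_2=\sum_{j=2}^m\frac1{g_j^2}.
\end{equation}
The aim of this section is the following estimate.

\begin{proposition}\label{prop:coef}
Under the assumptions of Theorem \ref{thm:exp}, for $i,j\in\{1,2\}$
\begin{align}
\|\beta_i^2+q_i\|_\gamma&\le CN^{-2/3},\label{ca}\\
\E\beta_1=-\E\beta_2&=-3(1-2\rho)\kappa_v+O(M/N),\label{cb}\\
\E\beta_i\beta_j&=2\rho(1-\rho)\kappa_v+O(\sqrt M/N),\label{cc}\\
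\E q_i&=4\rho(1-\rho)\kappa_v+O(1/N).\label{cd}
\end{align}
\end{proposition}

The statement is invariant under exchanging $m$ with $n$ and $\rho$ with $1-\rho$, so we assume $\alpha:=m-n\ge0$. For $N_0$ large, \eqref{hyp} forces $m$ and $n$ to be of order $N$. The density of $\lambda$ on $\cW_n$ is
\[
\Pi(\lambda)=\text{const}\cdot\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^\alpha e^{-\lambda_i}.
\]
Abbreviate $q=q_1$, $s=\sum_{j=2}^ng_j^{-1}$, $L=L_v$, $L_-=(\sqrt m-\sqrt n)^2$ and $\partial_j=\partial/\partial\lambda_j$, and set
\[
U=\partial_1\log\Pi=2s+\frac\alpha{\lambda_1}-1,\qquad
\Lambda=\frac{(L-\lambda_1)(\lambda_1-L_-)}{4\lambda_1^2}+\frac U{\lambda_1}-\frac\alpha{\lambda_1^2}.
\]

\subsection{Two integrations by parts}
The identities below are loop equations in the sense of random matrix theory (see \cite{Joh98}), with the spectral parameter placed at the largest eigenvalue.

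\begin{lemma}\label{lem:ibp}
Let $1\le\gamma<\frac32$. Then $\E q^\gamma$ and $\E|U|^{2\gamma}$ are finite, $\E U=0$, and
\begin{align}
\E|U|^{2\gamma}&=(2\gamma-1)\,\E\big[|U|^{2\gamma-2}(2q+\alpha\lambda_1^{-2})\big],\label{ibp1}\\
2\,\E q^\gamma&=\E\big[(\tfrac14U^2+\Lambda)q^{\gamma-1}\big]+2(\gamma-1)\,\E\Big[q^{\gamma-2}\sum_{j=2}^n\frac{\lambda_j}{\lambda_1g_j^4}\Big].\label{ibp2}
\end{align}
\end{lemma}

\begin{proof}
The numbers $\lambda_1^{-1}$ and $g_j^{-1}$ are all at most $g_2^{-1}$, and $\Pi$ is the product of $g_2^2e^{-|\lambda|}$ and a polynomial. Hence every integrand in this proof is bounded by $(1+g_2^{2-2\gamma})e^{-|\lambda|}$ times a polynomial. This is integrable because $2-2\gamma>-1$.

As functions of $\lambda_1\in(\lambda_2,\infty)$, both $\Pi$ and $U|U|^{2\gamma-2}\Pi$ vanish at the endpoints, the latter being $O(g_2^{3-2\gamma})$ as $g_2\to0$. Their $\partial_1$-derivatives thus have integral zero. Since $\partial_1U=-2q-\alpha\lambda_1^{-2}$, this gives $\E U=0$ and \eqref{ibp1}.

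For $2\le j\le n$ let
\[
u_j=\frac1{g_j}-\frac1{\lambda_1}=\frac{\lambda_j}{\lambda_1g_j}.
\]
As a function of $\lambda_j\in(\lambda_{j+1},\lambda_{j-1})$, the product $u_jq^{\gamma-1}\Pi$ vanishes at both endpoints. At $\lambda_2=\lambda_1$ it is again $O(g_2^{3-2\gamma})$, and at $\lambda_n=0$ the factor $u_n$ vanishes. Therefore
\begin{equation}\label{div0}
\sum_{j=2}^n\int\partial_j\big(u_jq^{\gamma-1}\Pi\big)\,d\lambda=0.
\end{equation}
For distinct $i,j\ge2$ we have $\partial_ju_j=g_j^{-2}$, $\partial_jq=2g_j^{-3}$ and
\[
\frac{u_j-u_i}{\lambda_j-\lambda_i}=\frac1{g_ig_j},\qquad
\partial_j\log\Pi=-\frac2{g_j}+\sum_{i\ne1,j}\frac2{\lambda_j-\lambda_i}+\frac\alpha{\lambda_j}-1.
\]
Consequently
\begin{align*}
\sum_{j=2}^n(\partial_ju_j+u_j\partial_j\log\Pi)
&=q+\Big(\frac{2s}{\lambda_1}-2q\Big)+(s^2-q)+\frac{\alpha s}{\lambda_1}+\Big(\frac{n-1}{\lambda_1}-s\Big)\\
&=\frac{U^2}4-2q-\frac{(\lambda_1-\alpha)^2-4n\lambda_1}{4\lambda_1^2}+\frac{2s-1}{\lambda_1}
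=\frac{U^2}4-2q+\Lambda.
\end{align*}
The last step uses $L+L_-=2\alpha+4n$ and $LL_-=\alpha^2$. Substituting in \eqref{div0} gives \eqref{ibp2}.
\end{proof}

\subsection{Upper bound on $\|q\|_\gamma$}

\begin{lemma}\label{lem:q}
For $1\le\gamma<\frac32$ we have $\|q\|_\gamma+\|U\|_{2\gamma}^2\le CN^{-2/3}$.
\end{lemma}

\begin{proof}
Recall that $\lambda_1=G_v$. By \eqref{ibp1}, H\"older's inequality and \eqref{mom},
\begin{equation}\label{Ub}
\|U\|^2_{2\gamma}\le(2\gamma-1)\big(2\|q\|_\gamma+C/N\big).
\end{equation}
The sum in \eqref{ibp2} is at most $q^2$, so in the same way
\[
(4-2\gamma)\|q\|_\gamma\le\tfrac14\|U\|_{2\gamma}^2+\|\Lambda\|_\gamma
\le\tfrac14\|U\|_{2\gamma}^2+CN^{-2/3}+CN^{-1}\|U\|_{2\gamma}.
\]
Inserting \eqref{Ub} yields
\[
\big(\tfrac92-3\gamma\big)\|q\|_\gamma\le CN^{-2/3}+CN^{-1}\|q\|_\gamma^{1/2}.
\]
The coefficient on the left is positive and $\|q\|_\gamma$ is finite. Hence $\|q\|_\gamma\le CN^{-2/3}$, and \eqref{Ub} gives the bound on $U$.
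\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coef}]
Since $g_j=\lambda_1$ for $j>n$, and $\alpha/L=1-2\rho_v$, we have
\[
q_2=q+\frac{\alpha}{\lambda_1^2},\qquad\beta_1=\frac U2+\widetilde U,\qquad\beta_2=\frac U2-\widetilde U,
\]
where
\[
\widetilde U=\rho_v-\rho+\frac{1-2\rho_v}2\cdot\frac{\lambda_1-L}{\lambda_1}.
\]
By \eqref{hyp} and \eqref{mom},
\begin{equation}\label{Ut}
\|\widetilde U\|_3\le C(M/N+N^{-2/3})\le C\sqrt M\,N^{-2/3}\le CN^{-1/3}.
\end{equation}
With Lemma \ref{lem:q} this proves \eqref{ca}. Next,
\[
\E\frac{\lambda_1-L}{\lambda_1}=\E\frac{\lambda_1-L}L-\E\frac{(\lambda_1-L)^2}{L\lambda_1}=-6\kappa_v+O(N^{-4/3}),
\]
and \eqref{cb} follows because $\E U=0$.

By \eqref{mom}, $(\lambda_1-L_-)/(4\lambda_1^2)$ differs from $(L-L_-)/(4L^2)=\rho_v(1-\rho_v)/L$ by $O(N^{-5/3})$ in $L^2$. The last two terms of $\Lambda$ are $O(1/N)$ in $L^1$, and $|\rho_v-\rho|\,|\kappa_v|\le C/N$. Thus
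\[
\E\Lambda=6\rho(1-\rho)\kappa_v+O(1/N).
\]
For $\gamma=1$, Lemma \ref{lem:ibp} reads
\[
\E U^2=2\,\E q+O(1/N),\qquad 2\,\E q=\tfrac14\E U^2+\E\Lambda.
\]
Solving these equations gives \eqref{cd} and $\frac14\E U^2=2\rho(1-\rho)\kappa_v+O(1/N)$. Finally $\E\beta_i\beta_j=\frac14\E U^2+O(\sqrt M/N)$ by \eqref{Ut} and Lemma \ref{lem:q}, which proves \eqref{cc}.
\end{proof}

\section{Local stationarity in a box}

In this section we prove Theorems \ref{thm:loc}, \ref{thm:exp} and \ref{thm:airy}. The main step concerns a single chain with a deterministic starting point.

Fix $2\le r\le n$, $\lambda\in\cW_r$, $0<\rho<1$ and $M\ge1$. With $g_j=\lambda_1-\lambda_j$ put
\[
\theta=1-\rho,\quad\beta=\sum_{j=2}^n\frac1{g_j}-\rho,\quad q=\sum_{j=2}^n\frac1{g_j^2},\quad
\eta=\sqrt{\beta^2+q},\quad\e=\frac{\eta\sqrt M}\theta.
\]
Let $I=(I_1,\dots,I_M)$ be i.i.d.\ $\Exp(\theta)$ variables with sum $S$.

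\begin{proposition}\label{prop:arm}
Run the chain with kernel $\sP_n$ from $\lambda$. The first $M$ increments of its largest coordinate have a density $f_\lambda$ with respect to the law of $I$, and
\begin{equation}\label{arm}
\Big\|f_\lambda(I)-1-\beta\overline S-\tfrac12(\beta^2-q)\big(\overline S^2-M\theta^{-2}\big)\Big\|_1\le C\min(\e^2,\e^3),
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

The terms in \eqref{arm} that are linear and quadratic in $\overline S$ have $L^1$ norms at most $\e$ and $\e^2$. The left side is therefore at most $2+\e+\e^2$, and it suffices to prove the bound for $\e\le\e_0$, where $\e_0$ is a small absolute constant. All constants are absolute until the proposition is proved.

\subsection{A change of measure}
We decouple the largest coordinate from the others. Dropping a non-intersection constraint is familiar from the study of Gibbsian line ensembles \cite{CH,Dau}. Here it produces a signed weight whose total mass is known exactly.

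Let $Z=(Z_{j,i})$, $2\le j\le n$, $i\in[M]$, be a matrix of i.i.d.\ standard complex Gaussians, independent of $I$, with columns $\zeta_1,\dots,\zeta_M$. Set
\[
X_i=\lambda_1+I_1+\dots+I_i,\qquad\bA_i=\mathrm{diag}(\lambda_2,\dots,\lambda_n)+\zeta_1\zeta_1^*+\dots+\zeta_i\zeta_i^*,
\]
and let $\nu^i$ be the vector of nonzero eigenvalues of $\bA_i$. Define
\[
W=\theta^{-M}e^{-\rho S}\,\frac{\det(X_M-\bA_M)}{\det(X_0-\bA_0)},\qquad
\cN=\{\nu^i_1>X_{i-1}\text{ for some }i\in[M]\}.
\]
We write $\partial$ for differentiation in one variable and $\E_i$ for integration over $\zeta_i$. If the matrix $\bA$ does not depend on $\zeta_i$, the matrix determinant lemma gives
\begin{equation}\label{mss}
\E_i\det(y-\bA-\zeta_i\zeta_i^*)=(1-\partial)\det(y-\bA).
\end{equation}
This is the identity behind the mixed characteristic polynomials of \cite{MSS}.

\begin{lemma}\label{lem:com}
The law of the first $M$ steps of the $\sP_n$-chain from $\lambda$ has density $W\one_{\cN^c}$ with respect to the law of $(X_i,\nu^i)_{i\le M}$. In particular $f_\lambda(I)=\E[W\one_{\cN^c}\mid I]$. Moreover $\E[W\one_\cN]=0$.
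\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, $(\nu^i)$ is a Markov chain with kernel $\sP_{n-1}$. By \eqref{kernel} and \eqref{peel},
\begin{multline*}
\sP_n\big((x,\nu),d(x',\nu')\big)=\theta^{-1}e^{-\rho(x'-x)}\prod_{j=1}^{n-1}\frac{x'-\nu_j'}{x-\nu_j}\;\one\{\nu_1'\le x\}\\
\times\theta e^{-\theta(x'-x)}\one\{x'\ge x\}\,dx'\;\sP_{n-1}(\nu,d\nu').
\end{multline*}
The second line is the kernel of $(X_i,\nu^i)$. Over $M$ steps the factors in the first line telescope to $W\one_{\cN^c}$. This proves the first claim, and shows that $\E[W\one_{\cN^c}]=1$.

Let $p(y)=\det(y-\bA_0)$. The factor $\theta^{-M}e^{-\rho S}$ changes the rate of each $I_i$ from $\theta$ to $1$. By \eqref{mss},
\[
p(\lambda_1)\,\E W=\int_{\R_{>0}^M}e^{-t_1-\dots-t_M}\big((1-\partial)^Mp\big)(\lambda_1+t_1+\dots+t_M)\,dt.
\]
Every polynomial $h$ satisfies $\int_0^\infty e^{-t}((1-\partial)h)(y+t)\,dt=h(y)$. Applying this $M$ times gives $\E W=1$, and hence $\E[W\one_\cN]=0$.
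\end{proof}

\subsection{Upper bound on $\|W-1\|_4$}
Let $d(z)$ be the distance from $z\in\mathbb C$ to $[0,\infty)$. For $T\subset\{2,\dots,n\}$ define
\[
g_T=\prod_{j\in T}g_j,\qquad\phi_T(z)=e^{-\rho z}\prod_{j\in\{2,\dots,n\}\setminus T}\Big(1+\frac z{g_j}\Big).
\]
These entire functions satisfy
\begin{equation}\label{phi}
|\phi_T(z)|\le e^{|T|/2}\exp\big(\eta|z|+\eta^2d(z)^2\big).
\end{equation}
To see this, let $w=a+\mathrm ib$. If $a\ge0$ then $|1+w|^2\le(1+a)^2(1+b^2)$, and if $a<0$ then $|1+w|^2=1+2a+d(w)^2$. In both cases $|(1+w)e^{-w}|\le e^{d(w)^2/2}$. Also $|e^{-w}|\le e^{d(w)}\le e^{1/2+d(w)^2/2}$. Now \eqref{phi} follows from
\[
\phi_T(z)=e^{\beta z}\prod_{j\in T}e^{-z/g_j}\prod_{j\notin T}(1+z/g_j)e^{-z/g_j}.
\]

\begin{lemma}\label{lem:cauchy}
Let $\e\le\e_0$ and $j\in\{0,3\}$. Let $\psi$ be an entire function with $|\psi(z)|\le(\eta|z|)^j\exp(\eta|z|+\eta^2d(z)^2)$. Then for $0\le k\le M$
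\[
\big\|\big((1-\theta^{-1}\partial)^{M-k}\psi\big)(S)\big\|_4\le Ce^k\e^j.
\]
\end{lemma}

\begin{proof}
After replacing $\psi(z)$, $S$ and $\eta$ by $\psi(z/\theta)$, $\theta S$ and $\eta/\theta$, we may take $\theta=1$. The quantity to be estimated is the derivative of order $M-k$ of $w\mapsto e^w\psi(S-w)$ at $w=0$. By Cauchy's formula on the circle $|w|=M$, its modulus is at most
\begin{equation}\label{cau}
\frac{(M-k)!}{2\pi M^{M-k}}\int_{-\pi}^\pi e^{M\cos t}\,|\psi(S-Me^{\mathrm it})|\,dt.
\end{equation}
We have $\cos t\le1-2t^2/\pi^2$ on this range. Since $k!\binom Mk\ge(M/e)^k$, also
\[
\frac{(M-k)!}{M^{M-k}}\le e^k\frac{M!}{M^M}\le e^{k+1}\sqrt M\,e^{-M}.
\]
Put $X=\overline S/\sqrt M$ and $y=\sqrt M\,t$. The point $z=S-Me^{\mathrm it}$ satisfies $|z|\le\sqrt M(|X|+|y|)$ and $d(z)\le\sqrt M(X^-+|y|)$. For small $\e_0$, \eqref{cau} is therefore at most
\begin{multline*}
Ce^k\e^j\int_\R e^{-2y^2/\pi^2}(|X|+|y|)^j\,e^{\e(|X|+|y|)+2\e^2((X^-)^2+y^2)}\,dy\\
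\le Ce^k\e^j\,(1+|X|)^3\,e^{\e|X|+2\e^2(X^-)^2}.
\end{multline*}
For all $M\ge1$ and $-\infty<t\le\frac12$ we have $\E e^{tX}\le e^{t^2}$. This gives $\E e^{|X|/2}\le3$ and $\P(X^->t)\le e^{-t^2/4}$, whence $\E e^{(X^-)^2/8}\le2$. For small $\e_0$, H\"older's inequality now bounds the $L^4$ norm of the last display by $Ce^k\e^j$.
\end{proof}

\begin{lemma}\label{lem:W}
If $\e\le\e_0$, then $\|W-1\|_4\le C\e$ and
\begin{equation}\label{W0}
\Big\|\E[W\mid I]-1-\beta\overline S-\tfrac12(\beta^2-q)\big(\overline S^2-M\theta^{-2}\big)\Big\|_4\le C\e^3.
\end{equation}
\end{lemma}

\begin{proof}
We compute the Efron--Stein decomposition \cite{ES} of $W$ in the columns of $Z$. Let $p_T(y)=\prod_{j\in\{2,\dots,n\}\setminus T}(y-\lambda_j)$. For $K\subset[M]$, expansion in principal minors and the Cauchy--Binet formula give
\begin{equation}\label{cb2}
\det\Big(y-\bA_0-\sum_{i\in K}\zeta_i\zeta_i^*\Big)=\sum_{K'\subset K}\ \sum_{|T|=|K'|}(-1)^{|T|}\,|\det Z_{T,K'}|^2\,p_T(y),
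\end{equation}
where $Z_{T,K'}$ is the submatrix with rows $T$ and columns $K'$. Apply the identity $1=\sum_K\prod_{i\in K}(1-\E_i)\prod_{i\notin K}\E_i$ to $\det(y-\bA_M)$. By \eqref{mss}, the operator $\prod_{i\notin K}\E_i$ produces $(1-\partial)^{M-|K|}$ applied to \eqref{cb2}. The operator $\prod_{i\in K}(1-\E_i)$ then removes all terms with $K'\ne K$. Thus
\[
\det(y-\bA_M)=\sum_{k\ge0}(-1)^k\sum_{|T|=|K|=k}Y_{T,K}\,\big((1-\partial)^{M-k}p_T\big)(y),
\]
with the real random variables
\[
Y_{T,K}=\prod_{i\in K}(1-\E_i)\,|\det Z_{T,K}|^2
=\sum_{\tau,\tau'}\mathrm{sgn}(\tau^{-1}\tau')\prod_{i\in K}\big(Z_{\tau(i),i}Z^*_{\tau'(i),i}-\one\{\tau(i)=\tau'(i)\}\big).
\]
Here $\tau$ and $\tau'$ run over the bijections from $K$ to $T$, and $*$ is complex conjugation. For each $i$ the variables $Z_{j,i}Z^*_{j',i}-\one\{j=j'\}$, indexed by ordered pairs $(j,j')$, are centered and orthonormal. Different columns are independent. Hence the $Y_{T,K}$ are orthogonal, $Y_{\emptyset,\emptyset}=1$, and $\E Y_{T,K}^2=(k!)^2$.

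Next, $p_T(\lambda_1+z)/p_\emptyset(\lambda_1)=g_T^{-1}e^{\rho z}\phi_T(z)$, and $(1-\partial)(e^{\rho z}\phi)=\theta e^{\rho z}(1-\theta^{-1}\partial)\phi$ for any smooth $\phi$. It follows that $W=\sum_{k\ge0}W_k$, where
\[
W_k=(-\theta)^{-k}\sum_{|T|=|K|=k}Y_{T,K}\,g_T^{-1}h_T(S),\qquad h_T=(1-\theta^{-1}\partial)^{M-|T|}\phi_T.
\]
In particular $\E[W\mid I]=W_0=h_\emptyset(S)$.

Gaussian hypercontractivity \cite[Chapter 5]{Jan} states that $\|F\|_4\le3^{k}\|F\|_2$ for every real polynomial $F$ of degree at most $2k$ in Gaussian variables. Given $I$, the variable $W_k$ is such a polynomial. So
\[
\E[W_k^4\mid I]^{1/2}\le9^k\theta^{-2k}(k!)^2\binom Mk\sum_{|T|=k}g_T^{-2}h_T(S)^2.
\]
Take $L^2$ norms, and use $k!\binom Mk\le M^k$ and $k!\sum_{|T|=k}g_T^{-2}\le q^k$. By \eqref{phi} and Lemma \ref{lem:cauchy} with $j=0$,
\[
\|W_k\|_4\le(3\e)^k\max_{|T|=k}\|h_T(S)\|_4\le C(3e^{3/2}\e)^k.
\]
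For small $\e_0$, summing over $k\ge1$ gives $\|W-W_0\|_4\le C\e$.

It remains to expand $W_0$. Since $\log\phi_\emptyset(z)=\beta z-\frac12qz^2+O(z^3)$ near $0$, the function
\[
\psi(z)=\phi_\emptyset(z)-1-\beta z-\tfrac12(\beta^2-q)z^2
\]
vanishes to third order at $0$. It obeys $|\psi(z)|\le C(\eta|z|)^3\exp(\eta|z|+\eta^2d(z)^2)$. For $|z|\ge1/\eta$ this is immediate from \eqref{phi}, and for $|z|\le1/\eta$ it follows from the maximum principle applied to $\psi(z)/z^3$. The operator $(1-\theta^{-1}\partial)^M$ maps $1$, $z$ and $z^2$ to $1$, $z-M/\theta$ and $(z-M/\theta)^2-M\theta^{-2}$. Hence Lemma \ref{lem:cauchy} with $j=3$ and $k=0$ proves \eqref{W0}. As $\|\overline S\|_8\le C\sqrt M/\theta$, we also get $\|W_0-1\|_4\le C\e$.
\end{proof}

\subsection{The density of the increments}
The last assertion of Lemma \ref{lem:com} lets us dispose of the event $\cN$ without estimating any eigenvalue of $\bA_i$.

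\begin{proof}[Proof of Proposition \ref{prop:arm}]
Let $\e\le\e_0$. Since $\E[W\one_\cN]=0$,
\[
\P(\cN)=\E[(1-W)\one_\cN]\le\|W-1\|_4\,\P(\cN)^{3/4}.
\]
Thus $\P(\cN)\le\|W-1\|_4^4$, and by Lemmas \ref{lem:com} and \ref{lem:W}
\[
\big\|f_\lambda(I)-\E[W\mid I]\big\|_1\le\E[|W|\one_\cN]\le\P(\cN)+\|W-1\|_4\,\P(\cN)^{3/4}\le C\e^4.
\]
Combine this with \eqref{W0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By \eqref{rec}, in both models the increments in $R$ are the same function of the $2M$ increments on the south and west sides of $R$ and of the weights in $[v+(1,1),v+(M,M)]$. In both models these weights are i.i.d.\ $\Exp(1)$ and independent of the $2M$ increments. So it suffices to find the density $f$ of the $2M$ increments with respect to $\Exp(1-\rho)^{\otimes M}\otimes\Exp(\rho)^{\otimes M}$. Under this product law let $S_1$ and $S_2$ be the sums along the south and west sides, so that $D=\overline S_1-\overline S_2$.

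By Lemma \ref{lem:rsk}, the conditional density given $\lambda(v)$ is a product $f_1f_2$ with one factor for each side. Apply Proposition \ref{prop:arm} with the parameters $(n,\rho)$ to the south side and with $(m,1-\rho)$ to the west side. Let $\e$ be the larger of the two resulting values of $\e$. In the notation \eqref{bq}, set
\[
a_i=\beta_i\overline S_i,\qquad b_i=\tfrac12(\beta_i^2-q_i)\big(\overline S_i^2-\operatorname{Var}S_i\big).
\]
For fixed $\lambda(v)$ we have $\|a_i\|_1\le\e$, $\|b_i\|_1\le\e^2$ and $\|f_i-1-a_i-b_i\|_1\le C\e^3$. Therefore
\begin{equation}\label{prod}
\big\|f_1f_2-(1+a_1+a_2+b_1+b_2+a_1a_2)\big\|_1\le C\e^{2\gamma}.
\end{equation}
Indeed, for $\e\le1$ the independence of the two sides bounds the left side by $C\e^3$. For $\e>1$ the triangle inequality and $\|f_1f_2\|_1=1$ bound it by $7\e^2$.

Now average \eqref{prod} over $\lambda(v)$. By \eqref{ca}, $\E\e^{2\gamma}\le C\delta^\gamma$. Replace the averaged coefficients by the main terms in \eqref{cb}--\eqref{cd}. This costs $O(M^{3/2}/N)=O(\delta^{3/2})$ in $L^1$. Up to an error $O(\delta^\gamma)$ in $L^1$, the density $f$ thus equals
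\[
1-3(1-2\rho)\kappa_v(\overline S_1-\overline S_2)-\rho(1-\rho)\kappa_v\big(\overline S_1^2+\overline S_2^2-2\overline S_1\overline S_2-\sigma^2M\big),
\]
which is $1-\kappa_v\Psi_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The vertex $v=\lfloor N\xi\rfloor-(M,M)$ satisfies \eqref{hyp} with $C_0=C_0(\rho)$. Theorem \ref{thm:exp} gives
\begin{equation}\label{tv}
\dtv\big(H_{R^{N,M}},H^\rho_{R^{N,M}}\big)=\tfrac12\|f-1\|_1=\tfrac12|\kappa_v|\,\|\Psi_M\|_1+O(\delta^{5/4}).
\end{equation}
Under the stationary law $\|\Psi_M\|_2\le CM$. By the central limit theorem, with $X$ standard normal,
\begin{equation}\label{clt}
\lim_{M\to\infty}\frac{\|\Psi_M\|_1}M=\rho(1-\rho)\sigma^2\,\E|X^2-1|=\frac{4\rho(1-\rho)\sigma^2}{\sqrt{2\pi e}}.
\end{equation}
Inserting \eqref{kappa} and \eqref{clt} in \eqref{tv} gives \eqref{const}.

Since $\|\Psi_M\|_1>0$ for each $M$, \eqref{clt} shows that $\|\Psi_M\|_1/M$ stays between two positive constants. By \eqref{kappa}, so does $N^{2/3}\kappa_v$ for $N\ge N_0$, uniformly in $M\le N^{2/3}$. Hence \eqref{tv} gives the upper bound in \eqref{loc}, and it gives the lower bound for $\delta\le\delta_1$, where $\delta_1=\delta_1(\rho)>0$. For $\delta_1<\delta\le1$ the lower bound follows by restricting to the smaller box of side $\lfloor\delta_1N^{2/3}\rfloor$.
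\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Take $\rho=\frac12$, and let
\[
\Delta_N(t)=2^{-4/3}N^{-1/3}\big(G_{(N+k,N-k)}-G_{(N,N)}\big),\qquad k=\lfloor t(2N)^{2/3}\rfloor.
\]
Define $\Delta_N^{1/2}$ in the same way from $G^{1/2}$. The finite-dimensional distributions of $\Delta_N$ converge to those of $\cA_2'$ \cite{BoF}. By the Burke property $\Delta_N^{1/2}$ is a rescaled random walk, and it converges to $\cB$.

Let $\ell=\lceil c(2N)^{2/3}\rceil$. For large $N$ we have $2\ell\le N^{2/3}$, and Theorem \ref{thm:exp} applies with $v=(N-\ell,N-\ell)$ and $M=2\ell$. Let $\Phi$ be a continuous function of finitely many coordinates in $[-c,c]$, with $|\Phi|\le1$. Then
\[
\big|\E\Phi(\Delta_N)-\E\big[\Phi(\Delta_N^{1/2})(1-\kappa_v\Psi_{2\ell})\big]\big|\le Cc^\gamma,
\]
where $\Psi_{2\ell}=\frac14(D^2-16\ell)$ is evaluated on $G^{1/2}$. By \eqref{kappa}, $\frac14\kappa_v\sim\frac{\tw}6\,2^{-8/3}N^{-2/3}$. So $\kappa_v\Psi_{2\ell}$ is bounded in $L^2$ and converges in law, jointly with $\Delta_N^{1/2}$, to
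\[
\frac{\tw}6\big((\cB(c)-\cB(-c))^2-4c\big).
\]
This proves \eqref{airy} for such $\Phi$. Any Borel function with values in $[-1,1]$ can be approximated by these in $L^1$ of any finite Borel measure on $C[-c,c]$, so \eqref{airy} holds in general. The last assertion follows because $\cB(c)-\cB(-c)$ has variance $4c$ and $\E|X^2-1|=4/\sqrt{2\pi e}$.
\end{proof}

\section{Local stationarity in a cylinder}

In this section we prove Theorem \ref{thm:cyl}. Let $v=\lfloor(N-M^{3/2})\xi\rfloor-(M,M)$ be the south-west corner of $\cC^{N,M}$, and let
\[
\cD_\ell=\{v+(i,-i):|i|\le\ell\}.
\]
We first show that the geodesics which end in the cylinder are very likely to pass through $\cD_\ell$ when $\ell/M$ is large. Estimates of this type are known \cite{BSS,BuF,EJS}. We prove a version that is uniform in $M\ge1$, using comparison with stationary models as in \cite{BuF,EJS} and dyadic chaining as in \cite{BSS}.

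\subsection{Upper bound on transversal displacements}
Call $|x|$ the \emph{level} of $x\in\Z^2_{\ge0}$. We measure the transversal position by the linear function
\[
\chi(x)=x_1-\frac{\xi_1}{\xi_1+\xi_2}(x_1+x_2).
\]
In either of the models $G$ and $G^\rho$, let $\Gamma_k(x)$ be the vertex of level $|x|-k$ on the geodesic that ends at $x$. Since geodesics form a tree, $\Gamma_{k+l}=\Gamma_l\circ\Gamma_k$, and $\chi\circ\Gamma_k$ is a nondecreasing function of $\chi$ on each level.

\begin{lemma}\label{lem:one}
Let $1\le k<x_1\wedge x_2$, $w\ge2$ and $|\rho_x-\rho|\le w/(16k)$. Then in both models
\[
\P\big(|\chi(\Gamma_k(x))-\chi(x)|>w\big)\le4\exp(-2^{-15}w^3/k^2).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the probability of $E=\{\chi(\Gamma_k(x))>\chi(x)+w\}$ by half of the right side. Among the $z\in\Z^2$ with $z_1+z_2=|x|-k$ and $\chi(z)\le\chi(x)+w$, take the one with the largest $z_1$, and put $y=x-z$. Then $E$ is the event that $\Gamma_k(x)$ lies strictly to the right of $z$. Also $y_1+y_2=k$ and $\chi(y)\le-w/2$.

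If $y_1\le0$, then $E$ is empty. Otherwise $y,z\in\Z^2_{>0}$. The derivative of $t\mapsto\rho_{(t,1-t)}$ is at most $-\frac12$, so $\rho_y\ge\rho+w/(4k)$. Put $\rho'=\rho+w/(8k)<1$.

Suppose that $E$ occurs in the stationary model with parameter $\rho$ or $\rho'$. Traced backwards from $x$, the geodesic then leaves $z+\Z^2_{>0}$ through the south side. This means that in the shifted stationary process based at $z$, the geodesic to $y$ starts with $e_1$. By Lemma \ref{lem:step}, for either parameter the probability is at most $\exp(-2^{-12}w^3/k^2)$. This settles the case of $G^\rho$.

For $G$, build $G^{\rho'}$ from the same weights $\omega$. As $\rho'-\rho_x\ge w/(16k)$ and $|x|\ge k$, Lemma \ref{lem:step} shows that the geodesic of $G^{\rho'}_x$ starts with $e_1$, except with probability at most $\exp(-2^{-15}w^3/k^2)$. In that case it is weakly to the right of the geodesic of $G_x$ on level $2$. It remains so on all later levels, because the two paths coincide after their first meeting. Then $E$ for $G$ implies $E$ for $G^{\rho'}$, and the bound follows.
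\end{proof}

\begin{lemma}\label{lem:chain}
There exist $\delta_0,C>0$ such that the following holds in both models for $\delta\le\delta_0$ and $M\le\ell\le N^{2/3}$. With probability at least $1-Ce^{-(\ell/M)^3/C}$, the geodesic to every $x\in\cC^{N,M}$ meets $\cD_\ell$.
\end{lemma}

\begin{proof}
Write $\ell=13rM$. By enlarging $C$ we may assume $r\ge8$. Choose $J$ with $8M^{3/2}<2^J\le16M^{3/2}$. Every $x\in\cC^{N,M}$ satisfies $0\le|x|-|v|<2^J$ and $|\chi(x)|\le2M$. For $0\le j<J$ define
\[
w_j=\lceil rM2^{-(J-j)/2}\rceil,\qquad
\cG_j=\big\{x:\ |x|-|v|\in2^j\Z\cap(0,2^J),\ x_1\in w_j\Z,\ |\chi(x)|\le13rM\big\}.
\]
Then $2\le w_j\le2rM2^{-(J-j)/2}$, and $\cG_j$ has at most $27\cdot2^{3(J-j)/2}$ elements.

The points of $\cG_j$ are within $C(\delta^{3/2}N+N^{2/3})$ of $N\xi$, and $N\ge\delta^{-3/2}$. For small $\delta_0$ they therefore satisfy $x_1\wedge x_2>2^J$ and $|\rho_x-\rho|\le CrM/N$. On the other hand,
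\[
\frac{w_j}{2^j}\ge\frac{rM}{16\,\delta^{3/2}N},\qquad\frac{w_j^3}{4^j}\ge2^{-8}r^32^{(J-j)/2}.
\]
So for small $\delta_0$, Lemma \ref{lem:one} applies to each $x\in\cG_j$ with $k=2^j$ and $w=w_j$. Outside an event of probability at most
\[
\sum_{i\ge1}108\cdot2^{3i/2}\exp(-2^{-23}r^32^{i/2})\le Ce^{-r^3/C},
\]
we have $|\chi(\Gamma_{2^j}(x))-\chi(x)|\le w_j$ for all $j$ and all $x\in\cG_j$. Assume that this is the case.

Let $y$ lie on one of the levels of $\cG_j$, with $|\chi(y)|\le11rM$. Then $y$ is between two points of $\cG_j$ whose values of $\chi$ are within $w_j$ of $\chi(y)$. By monotonicity,
\begin{equation}\label{move}
|\chi(\Gamma_{2^j}(y))-\chi(y)|\le2w_j.
\end{equation}
Given $x\in\cC^{N,M}$, write $|x|-|v|=2^{j_1}+2^{j_2}+\cdots$ with $j_1<j_2<\cdots$, and apply $\Gamma_{2^{j_1}},\Gamma_{2^{j_2}},\dots$ in this order. We have $\sum_j2w_j\le10rM$ and $|\chi(x)|\le rM$. By induction, \eqref{move} applies at each step and $|\chi|$ never exceeds $11rM$. We arrive at a vertex $v+(i,-i)$ with $|i|\le11rM+|\chi(v)|\le\ell$.
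\end{proof}

\subsection{Summation over scales}
Using Lemma \ref{lem:chain} for a single $\ell$ would cost a logarithmic factor. We avoid this by using the explicit form of the leading term in Theorem \ref{thm:exp}.

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
The lower bound follows from Theorem \ref{thm:loc}, since $R^{N,M}\subset\cC^{N,M}$. For the upper bound we may assume that $\delta$ is small.

Let $\omega^+$ be the collection of weights on levels greater than $|v|$. It is independent of $H_{\cD_\ell}$ and of $H^\rho_{\cD_\ell}$. For a function $F=F(H_{\cD_\ell},\omega^+)$ write $F^\rho=F(H^\rho_{\cD_\ell},\omega^+)$. For $M\le\ell\le\frac12N^{2/3}$, the square $[v-(\ell,\ell),v+(\ell,\ell)]$ satisfies \eqref{hyp} with side $2\ell$ and $C_0=C_0(\rho)$. Its antidiagonal is $\cD_\ell$, so its variable $\Psi_{2\ell}$ is a function of the increments in $\cD_\ell$. By taking conditional expectations, the expansion in Theorem \ref{thm:exp} holds also for the density of $H_{\cD_\ell}$. With \eqref{mom}, $\|\Psi_{2\ell}\|_2\le C\ell$ and the Cauchy--Schwarz inequality, we obtain for $|F|\le1$
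\begin{equation}\label{test}
|\E F-\E F^\rho|\le C\ell N^{-2/3}\|F^\rho\|_2+C(\ell N^{-2/3})^{5/4}.
\end{equation}

Let $\ell_k=2^kM$. For $x\in\cC^{N,M}$ define
\[
G^{(k)}_x=\max\big\{G_u-G_v+(G_{u,x}-\omega_u):\ u\in\cD_{\ell_k},\ u\le x\big\}.
\]
The set is nonempty because $v\le x$. This is a function of $(H_{\cD_{\ell_k}},\omega^+)$, and it equals $G_x-G_v$ whenever the geodesic to $x$ meets $\cD_{\ell_k}$. The same holds in the stationary model.

Fix a Borel set of arrays. Let $F$ be the indicator that $H_{\cC^{N,M}}$ belongs to it, and let $F_k$ be the indicator that the increments of $G^{(k)}$ belong to it. Let $F^\rho$ and $F_k^\rho$ be their stationary counterparts. Choose $k_*$ with $\log(1/\delta)\le2^{k_*}<2\log(1/\delta)$, so that $\ell_{k_*}\le\frac12N^{2/3}$ for small $\delta$. By Lemma \ref{lem:chain},
\[
\P(F_k\ne F)+\P(F_k^\rho\ne F^\rho)\le Ce^{-8^k/C},\qquad0\le k\le k_*.
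\]
With $F_{-1}=0$, this gives $\|F_k^\rho-F_{k-1}^\rho\|_2\le Ce^{-8^k/C}$ for $0\le k\le k_*$. Apply \eqref{test} to each $F_k-F_{k-1}$ with $\ell=\ell_k$ and sum:
\begin{align*}
|\E F-\E F^\rho|&\le Ce^{-8^{k_*}/C}+C\sum_{k=0}^{k_*}\Big(2^k\delta\,e^{-8^k/C}+(2^k\delta)^{5/4}\Big)\\
&\le Ce^{-\log^3(1/\delta)/C}+C\delta+C\big(\delta\log(1/\delta)\big)^{5/4}\le C\delta.
\end{align*}
The bound does not depend on the Borel set, and the theorem follows.
\end{proof}

\appendix

\section{Interlacing arrays}\label{app:rsk}

\begin{proof}[Proof of Lemma \ref{lem:rsk}]
We use Fomin's local rule for RSK (see \cite{Kra}) with real entries. Put $\lambda(x)=0$ on the axes. For $x\in\Z^2_{>0}$ let $r=x_1\wedge x_2$, $a=\lambda(x-e_1)$, $b=\lambda(x-e_2)$ and $\nu=\lambda(x-e_1-e_2)$. Define
\[
\lambda_1(x)=a_1\vee b_1+\omega_x,\qquad\lambda_{i+1}(x)=a_i\wedge b_i+a_{i+1}\vee b_{i+1}-\nu_i\quad(1\le i<r).
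\]
By \eqref{rec}, $\lambda_1(x)=G_x$.

The conditions $\nu\prec a$ and $\nu\prec b$ say that $\nu_i\in[a_{i+1}\vee b_{i+1},a_i\wedge b_i]$ for $i<r$. The conditions $a\prec\lambda(x)$ and $b\prec\lambda(x)$ say that $\lambda_{i+1}(x)$ lies in the same interval for $i<r$, and that $\lambda_1(x)\ge a_1\vee b_1$. For fixed $a$ and $b$ the map $(\nu,\omega_x)\mapsto\lambda(x)$ reflects each of these intervals and translates a half-line. So it is a bijection between the two sets of constraints, and it preserves Lebesgue measure. Since $a_r\wedge b_r=0$, we also have $|\lambda(x)|+|\nu|=|a|+|b|+\omega_x$. Hence $|\lambda(x)|$ is the total weight of $[(1,1),x]$.

Start from the down-right path along the two axes, and add the sites of
\[
[(1,1),v+Me_1]\cup[(1,1),v+Me_2]
\]
one at a time. Each addition replaces a vertex $x-e_1-e_2$ of the path by $x$. Composing the maps above gives a measure preserving bijection from the weights in this region to the interlacing sequences along the path
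\[
(0,n+M)\to(m,n+M)\to(m,n)\to(m+M,n)\to(m+M,0).
\]
On the set of these sequences the joint density is therefore
\[
\exp\big(-|\lambda(v+Me_1)|-|\lambda(v+Me_2)|+|\lambda(v)|\big).
\]
For $\lambda\in\cW_r$ we have $V_n(\lambda)=\det[\lambda_i^{n-j}/(n-j)!]_{i,j=1}^r$. Integrating row by row gives
\[
V_n(\lambda)=\int_{\cW_{r\wedge(n-1)}}V_{n-1}(\nu)\one\{\nu\prec\lambda\}\,d\nu,\qquad V_0=1.
\]
Integrating out the first and the last leg of the path thus produces the factors $V_m(\lambda(v+Me_2))$ and $V_n(\lambda(v+Me_1))$. By \eqref{kernel}, the resulting density is the product of $V_m(\lambda(v))V_n(\lambda(v))e^{-|\lambda(v)|}$, of $M$ kernels $\sP_n$ along the horizontal leg, and of $M$ kernels $\sP_m$ along the vertical leg.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Let $r'=(r+1)\wedge n$, so that $\lambda_1>\dots>\lambda_{r'}$ are the distinct eigenvalues of $\bA$. Let $w_i$ be the squared norm of the projection of $\zeta$ on the $i$th eigenspace. These variables are independent and $w_1,\dots,w_r$ are $\Exp(1)$. If $r<n$, then $w_{r'}$ has the Gamma law of shape $n-r$. The nonzero eigenvalues $\lambda'$ of $\bA+\zeta\zeta^*$ are determined by
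\[
1-\sum_{i=1}^{r'}\frac{w_i}{z-\lambda_i}=\prod_{i=1}^{r'}\frac{z-\lambda_i'}{z-\lambda_i},\qquad\text{that is,}\qquad
w_i=-\frac{\prod_{j\le r'}(\lambda_i-\lambda_j')}{\prod_{j\le r',\,j\ne i}(\lambda_i-\lambda_j)}.
\]
This is a bijection between $w\in\R_{>0}^{r'}$ and the vectors $\lambda'$ with $\lambda_1'>\lambda_1>\dots>\lambda'_{r'}>\lambda_{r'}$, and $\sum_iw_i=|\lambda'|-|\lambda|$. Since $\partial w_i/\partial\lambda_j'=w_i/(\lambda_j'-\lambda_i)$, Cauchy's determinant shows that the Jacobian has modulus
\[
\prod_{1\le i<j\le r'}\frac{\lambda_i'-\lambda_j'}{\lambda_i-\lambda_j}.
\]
If $r=n$, this is $V_n(\lambda')/V_n(\lambda)$. If $r<n$, the density of $w$ contains the further factor $w_{r'}^{n-r-1}/(n-r-1)!$, where $w_{r'}=\prod_{j\le r'}\lambda_j'/\prod_{j\le r}\lambda_j$. The product of this factor and the Jacobian is again $V_n(\lambda')/V_n(\lambda)$.
\end{proof}

\section{The first step of a stationary geodesic}\label{app:step}

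\begin{proof}[Proof of Lemma \ref{lem:step}]
The argument is that of \cite{EJS}. By symmetry we may assume $\rho\le\rho_y$. Write $y=(m,n)$ and $\Theta(u)=m/(1-u)+n/u$. For $a,b\in(0,1)$ let $G^{a,b}$ be the process with $\Exp(1-a)$ weights on the $e_1$-axis and $\Exp(b)$ weights on the $e_2$-axis. We couple these processes by rescaling common $\Exp(1)$ variables. Changing the rate of the first $m$ weights on the $e_1$-axis to $1-b$, and then using the Burke property, gives Rains' identity \cite{Rai}:
\[
\E e^{(b-a)G^{a,b}_y}=\Big(\frac{1-a}{1-b}\Big)^m\,\E e^{(b-a)(G^b_y-G^b_{(m,0)})}
=\Big(\frac{1-a}{1-b}\Big)^m\Big(\frac ba\Big)^n=\exp\int_a^b\Theta.
\]
Let $t=(\rho_y-\rho)/2$ and $a=\rho+t$. If the geodesic of $G^\rho_y$ starts with $e_1$, then so does that of $G_y^{a,a-t}$, since only the weights on the $e_1$-axis have increased. That path uses no weight on the $e_2$-axis, so $G_y^{a,a-t}\le G_y^{a,a+t}$. By the Cauchy--Schwarz inequality, the probability in question is at most
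\[
\E e^{\frac t2(G_y^{a,a+t}-G_y^{a,a-t})}\le\exp\frac12\Big(\int_a^{a+t}\Theta-\int_{a-t}^a\Theta\Big)
=\exp\frac12\int_0^t\!\!\int_0^t\Theta'(\rho+u+u')\,du\,du'.
\]
Since $\Theta'(\rho_y)=0$ and $\Theta''\ge2|y|$, the integrand is at most $-2|y|(2t-u-u')$. The right side is therefore at most $\exp(-|y|t^3)$.
\end{proof}

\end{document}
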